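# The minimax rate for drift estimation from i.i.d. paths of a fractional SDE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $N$ independent paths of $dX_t=b(X_t)dt+\sigma dB_t$ on a fixed time interval, where $B$ is a fractional Brownian motion of index $H\in(1/2,1)$. For drifts of smoothness $\beta$, we prove that the minimax squared risk has order $N^{-2\beta/(2\beta+1/H-1)}$. This improves the rate $N^{-2\beta/(2\beta+3)}$ of Comte and Marie, and it is strictly faster than the optimal rate for Brownian noise. Our estimator is an explicit function of the observed paths. It adapts to every $\beta\ge1$ with no logarithmic loss, both on compact intervals and on the whole line. We also determine the minimax rates for point values, derivatives and the supremum norm.

## 1. Introduction and results

Fix $H\in(1/2,1)$, $\sigma,T>0$ and $x_0\in\mathbb R$. We observe independent copies $X^1,\dots,X^N$ of the solution of
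$$X_t=x_0+\int_0^t b(X_u)\,du+\sigma B_t,\qquad 0\le t\le T. \tag{1}$$
The unknown drift belongs to
$$\mathcal L_L=\{b:\ |b(0)|\le L,\ |b(x)-b(y)|\le L|x-y|\text{ for all }x,y\in\mathbb R\}$$
for some $L>0$. Let $p_t$ be the density of $X_t$, and let $f=T^{-1}\int_0^Tp_t\,dt$.

### Previous results

Comte and Marie [7] studied this problem with a projection least squares method. For Sobolev smoothness $\beta$ on a compact interval, their bound on the squared risk is $N^{-2\beta/(2\beta+3)}$. On the whole line, with the Hermite basis, it is $N^{-2\beta/(2\beta+3+\kappa)}$, where $\kappa\ge1$ comes from an assumption on a Gram matrix. The method uses Skorokhod integrals, which cannot be computed from the data. Their computable version, and their estimator of $b'$, need a second path driven by the *same* noise for each individual. They leave open both model selection and the removal of the second path.

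Marie [15] removed the second path by a fixed point argument. For stationary solutions with a dissipative $C^1$ drift, and a horizon of order $N^{-1/(4H)}$, he obtained the rate $N^{-(2H-1)/(10H)}$.

For $H=1/2$ the rate is the classical $N^{-2\beta/(2\beta+1)}$; see Comte and Genon-Catalot [6]. For $H>1/2$, I know of no better upper bounds than those above, and of no minimax lower bound.

### New results

Write $\|h\|_{\beta,J}$ for the $L^2$-Sobolev norm of order $\beta$ on an interval $J$. Thus $\|h\|_{0,J}$ is the $L^2$ norm, and for $0<a<1$,
$$\|h\|_{a,J}^2=\int_Jh^2+\iint_{J^2}\frac{(h(x)-h(y))^2}{|x-y|^{1+2a}}\,dx\,dy .$$
Throughout,
$$\alpha=H-\frac12,\qquad s=1-\frac1{2H},\qquad \nu=1-2s=\frac1H-1,\qquad \rho=\frac{2\beta}{2\beta+\nu}.$$
Note that $0<s<1/2$ and $0<\nu<1$.

**Theorem 1 (sharp adaptive rates).** Let $J$ be a compact interval. Section 2 defines estimators $\hat b_J$ and $\hat b$ that do not depend on $\beta$, $L$ or $R$. For all $\beta\ge1$ and $L,R>0$ there are $c,C>0$ such that the following hold for all $N\ge2$. The infima are over all estimators based on $X^1,\dots,X^N$.

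(a) For $\mathcal B=\{b\in\mathcal L_L:\|b\|_{\beta,J}\le R\}$,
$$cN^{-\rho}\le\inf_{\tilde b}\sup_{b\in\mathcal B}E\|\tilde b-b\|_{0,J}^2\le\sup_{b\in\mathcal B}E\|\hat b_J-b\|_{0,J}^2\le CN^{-\rho}.$$

(b) For $\mathcal B'=\{b\in\mathcal L_L:\|b\|_{\beta,[k,k+1]}\le Re^{R|k|}\text{ for all }k\in\mathbb Z\}$,
$$cN^{-\rho}\le\inf_{\tilde b}\sup_{b\in\mathcal B'}E\int_{\mathbb R}(\tilde b-b)^2f\le\sup_{b\in\mathcal B'}E\int_{\mathbb R}(\hat b-b)^2f\le CN^{-\rho}.$$

In (a), the drift need only be Lipschitz outside $J$. The density $f$ is bounded above and below on $J$, so (a) also holds for the $f$-weighted risk used in [7]. Part (b) covers the Lipschitz drifts in the Sobolev–Hermite balls of [7], because Sobolev–Hermite spaces embed in the usual Sobolev spaces [3]. It needs no assumption on a Gram matrix.

For example, when $H=3/4$ and $\beta=1$, the rate $N^{-2/5}$ of [7] becomes $N^{-6/7}$. The Brownian rate is $N^{-2/3}$.

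All our upper bounds follow from the next theorem. The space $\mathbb V$, which contains all Lipschitz functions, and the estimator $\bar\theta_n\in\mathbb V$, built from $n$ paths, are defined in Section 2. Put $f_J^*=\operatorname{ess\,sup}_Jf$.

**Theorem 2 (linear functionals).** Let $b\in\mathcal L_L$, let $J$ be a compact interval and let $\varepsilon>0$. If $\ell$ is linear and $|\ell(h)|\le\|h\|_{s,J}$ for all $h\in\mathbb V$, then
$$E\big[\ell(\bar\theta_n-b)^2\big]\le\frac{C}{n\,(f_J^*)^{1+\varepsilon}}\qquad(n\ge1).$$
The constant depends only on $H,\sigma,T,x_0,L,\varepsilon$ and the length $|J|$.

Let $C^\beta(J)$ be the Hölder space of functions whose derivative of order $\lceil\beta\rceil-1$ is Hölder with exponent $\beta-\lceil\beta\rceil+1$.

**Theorem 3 (other losses).** Let $\beta\ge1$ and $\mathcal C=\{b\in\mathcal L_L:\|b\|_{C^\beta(J)}\le R\}$. For $x\in J$ and each integer $0\le k<\beta$,
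$$\inf_{\tilde d}\sup_{b\in\mathcal C}E\big(\tilde d-b^{(k)}(x)\big)^2\asymp N^{-2(\beta-k)/(2\beta+\nu)},$$
and
$$\inf_{\tilde b}\sup_{b\in\mathcal C}E\sup_J|\tilde b-b|^2\asymp\Big(\frac{\log N}N\Big)^{\rho}.$$

The estimators in Theorem 3 are tuned to the class $\mathcal C$. All our estimators use $H$ and $\sigma$, which are determined almost surely by the dyadic quadratic variations of one path. The horizon $T$ is fixed, and we do not track how constants depend on it.

**Method.** We show that the Fisher information in a compactly supported direction $h$ is comparable to $\|h\|_{s,\mathbb R}^2$. For Brownian noise it is comparable to the squared $L^2$ norm. This gain of $s$ derivatives reduces the variance of $m$ coefficients from $m/N$ to $m^{1-2s}/N$. The same exponent $s$ is the Hölder threshold in the well-posedness theorem of Nualart and Ouknine [18].

The likelihood is nonlocal, so errors made outside $J$ affect the estimate on $J$. We deal with this by averaged stochastic gradient ascent on the whole drift, which makes the squared bias $O(1/N)$ for every Lipschitz $b$. Smoothing is done afterwards.

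**Conventions.** Constants $c,C>0$ may change from line to line and are uniform over $b\in\mathcal L_L$. In Sections 3–5 they depend on $J$ only through $|J|$. Inequalities between densities hold almost everywhere. We write $[g]_\delta$ for the $\delta$-Hölder seminorm on $[0,T]$.

## 2. The likelihood and the estimators

### 2.1 Classical facts

The facts in this subsection can be found in [16], [17, Chapter 5] and [18]. They underlie the parametric likelihood methods of [12, 21].

There is a Brownian motion $W$, generating the same filtration and the same Gaussian space as $B$, such that
$$B_t=\int_0^tK(t,u)\,dW_u,\qquad K(t,u)=c_Hu^{-\alpha}\int_u^t(v-u)^{\alpha-1}v^\alpha\,dv\quad(u<t).$$
Here $c_H^2=H(2H-1)/\mathrm{Beta}(2-2H,\alpha)$, and $K(t,u)=0$ for $u\ge t$.

Put $a_H=1/(c_H\Gamma(\alpha)\Gamma(1-\alpha))$. For $g$ Hölder of order $\delta>\alpha$, define
$$\mathcal Qg(t)=a_H\Big[t^{-\alpha}g(t)+\alpha t^\alpha\int_0^t\frac{t^{-\alpha}g(t)-u^{-\alpha}g(u)}{(t-u)^{1+\alpha}}\,du\Big].$$
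Then
$$\int_0^tK(t,u)\,\mathcal Qg(u)\,du=\int_0^tg(u)\,du. \tag{2}$$
Split the numerator as $t^{-\alpha}(g(t)-g(u))+(t^{-\alpha}-u^{-\alpha})g(u)$. This gives, also for Hilbert-valued $g$,
$$|\mathcal Qg(t)|\le C_\delta\,t^{-\alpha}\big(\|g\|_\infty+[g]_\delta\big). \tag{3}$$

From an observed path we compute the pathwise integrals
$$M_t=\int_0^tu^{-\alpha}(t-u)^{-\alpha}\,dX_u,\qquad Z_t=\frac{a_H}\sigma\Big(t^\alpha M_t-\alpha\int_0^tv^{\alpha-1}M_v\,dv\Big).$$
This linear transformation sends $\sigma B$ to $W$ and $\sigma\int_0^\cdot g$ to $\int_0^\cdot\mathcal Qg$. Hence
$$dZ_t=\sigma^{-1}\mathcal Q[b(X)](t)\,dt+dW_t. \tag{4}$$

### 2.2 A Hilbert space of drifts

Let $\mathbb V$ be the Hilbert space of locally absolutely continuous functions $h$ with
$$\|h\|^2=h(0)^2+\int_{\mathbb R}\frac{h'(x)^2}{1+x^2}\,dx<\infty .$$
Norms and inner products without subscripts refer to $\mathbb V$. Every $b\in\mathcal L_L$ satisfies $\|b\|^2\le(1+\pi)L^2$.

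Put $G(x)=x+x^3/3$ and
$$\mathsf k_x(y)=1+\tfrac12\big(|G(x)|+|G(y)|-|G(x)-G(y)|\big).$$
Direct computation gives
$$\langle\mathsf k_x,h\rangle=h(x),\qquad\|\mathsf k_x\|^2=1+|G(x)|,\qquad\|\mathsf k_x-\mathsf k_y\|^2=|G(x)-G(y)|.$$

Fix $\gamma\in(2H-1,H)$ and put $S=1+[B]_\gamma$. Fernique's theorem gives $Ee^{cS^2}<\infty$, and Gronwall's lemma gives $\|X\|_\infty+[X]_\gamma\le CS$. So $t\mapsto\mathsf k_{X_t}$ has $(\gamma/2)$-Hölder norm at most $CS^{3/2}$. Since $\gamma/2>\alpha$, we can define the adapted, observable processes
$$q_t=\sigma^{-1}\mathcal Q[\mathsf k_{X}](t)\in\mathbb V,\qquad\Lambda_t=\int_0^t\|q_u\|^2du,\qquad w_t=(1+\Lambda_t)^{-2}.$$
By (3), $\Lambda_T\le CS^3$. Together with (4), this gives
$$\langle q_t,h\rangle=\sigma^{-1}\mathcal Q[h(X)](t),\qquad dZ_t=\langle q_t,b\rangle\,dt+dW_t,\qquad cS^{-6}\le w_t\le1. \tag{5}$$

Define the Fisher information and its weighted version by
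$$I_b(h)=E\int_0^T\langle q_t,h\rangle^2dt,\qquad I_b^w(h)=E\int_0^Tw_t\langle q_t,h\rangle^2dt.$$
Let $P_b$ denote the law of $X$.

**Lemma 4.** If $b$ and $h$ are Lipschitz, then $P_b$ and $P_{b+h}$ are equivalent, and $\mathrm{KL}(P_b,P_{b+h})=\frac12I_b(h)$.

*Proof.* Put $a_t=\langle q_t,h\rangle$. Applying (3) to $h(X)$ gives $|a_t|\le C_hSt^{-\alpha}$. Since $2\alpha<1$ and $Ee^{cS^2}<\infty$, Novikov's condition holds on each interval of a sufficiently fine partition of $[0,T]$. Therefore $\mathcal E=\exp(\int_0^Ta\,dW-\frac12\int_0^Ta^2dt)$ has mean one [11, Corollary 3.5.14].

By Girsanov's theorem and (2), $B-\sigma^{-1}\int_0^\cdot h(X_u)du$ is a fractional Brownian motion under $\mathcal E\,dP$. So $X$ has law $P_{b+h}$ under this measure. By (5), $\mathcal E$ is a function of $X$, so it equals $dP_{b+h}/dP_b$. Finally, $E[-\log\mathcal E]=\frac12I_b(h)$. ∎

In particular, Itô integrals against $Z$ have versions that are measurable functions of the observed path and do not depend on $b$.

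### 2.3 The estimators

**Step 1: one pass through the data.** Let $q^i,w^i,Z^i$ be computed from $X^i$. Set $\theta_0=0$ and
$$\theta_i=\theta_{i-1}+\int_0^Tw_t^i\,q_t^i\,\big(dZ_t^i-\langle q_t^i,\theta_{i-1}\rangle\,dt\big),\qquad\bar\theta_n=\frac1n\sum_{i=1}^n\theta_i. \tag{6}$$

**Step 2: smoothing on $J$.** Let $n=\lfloor N/2\rfloor$. Compute two independent copies $\bar\theta^{(1)},\bar\theta^{(2)}$ of $\bar\theta_n$ from disjoint sets of paths.

Write $(\cdot,\cdot)_J$ for the inner product of $L^2(J)$. Let $\Pi_0$ be the orthogonal projection onto the constants. For $j\ge1$, let $\Pi_j$ project onto the span of the Legendre polynomials on $J$ with degrees in $[2^{j-1},2^j)$. Define
$$u_j=\frac{\Pi_j\bar\theta^{(1)}}{\|\Pi_j\bar\theta^{(1)}\|_{0,J}},\qquad\hat b_J=\sum_{j\ge0}(\bar\theta^{(2)},u_j)_J\,u_j,$$
with $u_j=0$ if the denominator vanishes. The series converges by Bessel's inequality. This is a sample-splitting form of blockwise shrinkage, an idea that goes back to Efromovich and Pinsker [9].

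**Step 3: the whole line.** For $x\in[k,k+1)$, let $\hat b(x)$ be $\hat b_{[k,k+1]}(x)$ clipped to the interval with endpoints $\pm(1+|x|)\log N$.

## 3. Density estimates

Gaussian bounds for $p_t$ are known [2, 13]. We also need bounds for pairs of times, together with a conditional description of the law, so we give a direct proof. Below, $\phi$ is the standard Gaussian density in dimension one or two.

For $0\le u<t\le T$, put
$$\eta_{u,t}=\frac{W_t-W_u}{\sqrt{t-u}},\qquad g_{u,t}(v)=E[B_v\eta_{u,t}]=\frac1{\sqrt{t-u}}\int_u^tK(v,z)\,dz.$$
The function $g=g_{u,t}$ vanishes on $[0,u]$ and is nondecreasing. Cauchy–Schwarz gives $|g(v)-g(v')|\le|v-v'|^H$. The bound $K(t,z)\ge c_H(t-z)^\alpha/\alpha$ gives $g(t)\ge c(t-u)^H$.

Add $\lambda g$, with $\lambda>0$, to an arbitrary continuous driving path in (1). The resulting change $\Delta$ in the solution satisfies $\Delta_v=\int_0^va_z\Delta_z\,dz+\sigma\lambda g(v)$ for a measurable $a$ with $|a|\le L$. Hence
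$$\Delta_v=\sigma\lambda\int_0^v\exp\Big(\int_z^va\Big)\,dg(z).$$
It follows that
$$e^{-LT}\sigma\lambda g(v)\le\Delta_v\le e^{LT}\sigma\lambda g(v),\qquad|\Delta_v-\Delta_{v'}|\le C\lambda|v-v'|^H. \tag{7}$$

We use two decompositions of the noise.

* **One time $t>0$.** Put $\eta=\eta_{0,t}$, $B^\perp=B-\eta g_{0,t}$ and $Y=(X_t-x_0)/t^H$.
* **Two times $0<u<t$.** Put $\eta=(\eta_{0,u},\eta_{u,t})$, $B^\perp=B-\eta_1g_{0,u}-\eta_2g_{u,t}$ and
$$Y=\Big(\frac{X_u-x_0}{u^H},\ \frac{X_t-X_u}{(t-u)^H}\Big).$$

In both cases $\eta$ is a standard Gaussian vector in $\mathbb R^d$, with $d=1$ or $2$, and it is independent of $B^\perp$.

**Lemma 5.** Given $B^\perp$, we have $Y=\Phi(\eta)$ for a bijection $\Phi$ of $\mathbb R^d$. Both $\Phi$ and $\Phi^{-1}$ are $\kappa$-Lipschitz, where $\kappa$ is deterministic and independent of the times. The density of $Y$ satisfies
$$ce^{-C|y|^2}\le p_Y(y)\le Ce^{-c|y|^2}. \tag{8}$$

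*Proof.* For $d=1$, (7) shows that the difference quotients of $\Phi$ lie in $[c,C]$. For $d=2$, it shows three things:

* $\Phi_1$ depends only on the first variable, with difference quotients in $[c,C]$;
* $\Phi_2$ has difference quotients in $[c,C]$ in the second variable;
* $\Phi_2$ is $C$-Lipschitz in the first variable.

Such a triangular map is a bijection with a uniformly Lipschitz inverse.

By change of variables, the conditional density of $Y$ lies between $\kappa^{-d}\phi(\Phi^{-1}(y))$ and $\kappa^d\phi(\Phi^{-1}(y))$. Moreover,
$$\kappa^{-1}|y-\Phi(0)|\le|\Phi^{-1}(y)|\le\kappa|y-\Phi(0)|.$$
The bound $|X_t-X_u|\le CS(t-u)+\sigma|B_t-B_u|$ gives $Ee^{c|Y|^2}\le C$. Since $|\Phi(0)|\le|Y|+\kappa|\eta|$, we also have $Ee^{c|\Phi(0)|^2}\le C$.

Now average over $B^\perp$. For the upper bound in (8), split according to whether $|\Phi(0)|\le|y|/2$. For the lower bound, restrict to an event $\{|\Phi(0)|\le C\}$ of probability at least $1/2$. ∎

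Since $t^{-H}$ is integrable, (8) implies
$$ce^{-Cx^2}\le f(x)\le Ce^{-cx^2}. \tag{9}$$

**Lemma 6.** There is $t_0\in(0,T/2]$, the same for all $b\in\mathcal L_L$, such that for every compact interval $J$ and every $\varepsilon>0$,
$$(f_J^*)^{1+\varepsilon}\le C\pi_J,\qquad\text{where }\ \pi_J=\int_{t_0}^TP(X_t\in J)\,dt.$$

*Proof.* By (8) there are $c_1,C_1>0$ with
$$ct^{-H}e^{-C_1(x-x_0)^2/t^{2H}}\le p_t(x)\le Ct^{-H}e^{-c_1(x-x_0)^2/t^{2H}}.$$
Choose $t_0\le T/2$ with $c_1t_0^{-2H}\ge C_1(T/2)^{-2H}$. Then $\int_0^{t_0}p_t\,dt\le C\int_{T/2}^Tp_t\,dt$, so $f\le C\int_{t_0}^Tp_t\,dt$.

For $t\ge t_0$, Lemma 5 gives $X_t=\Psi(\eta)$ conditionally on $B^\perp$, with $\Psi$ uniformly bi-Lipschitz. Let $x\in J$ and $\zeta=\Psi^{-1}(x)$. The interval $\Psi^{-1}(J)$ contains $\zeta$, and its length lies in $[c,C]$. Hence
$$P(X_t\in J\mid B^\perp)\ge c\,\phi(\zeta)e^{-C|\zeta|}\ge c\,\phi(\zeta)^{1+\varepsilon}.$$
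Also $p_t(x)\le CE\phi(\zeta)$. Jensen's inequality gives $p_t(x)^{1+\varepsilon}\le CP(X_t\in J)$. Integrate over $[t_0,T]$ and apply Jensen's inequality again. ∎

## 4. The information is a Sobolev norm

We first recall a standard description of the Cameron–Martin norm, with a short proof.

**Lemma 7.** If $g$ is Hölder of order greater than $\alpha$, then $\int_0^T(\mathcal Qg)^2\asymp\|g\|_{\alpha,[0,T]}^2$, with constants depending only on $H$ and $T$.

*Proof.* The functions $K(t,\cdot)$ span a dense subspace of $L^2(0,T)$. By (2),
$$\|\mathcal Qg\|_{0,[0,T]}=\sup_\chi\frac{\int g\chi}{\operatorname{Var}(\int\chi\,dB)^{1/2}},$$
where $\chi$ ranges over nonzero step functions supported in $[0,T]$.

The spectral representation of $B$ gives $\operatorname{Var}(\int\chi\,dB)=c\int|\hat\chi(\omega)|^2|\omega|^{-2\alpha}d\omega$. We claim that this is comparable to
$$\|\chi\|_{-\alpha,\mathbb R}^2=\int|\hat\chi(\omega)|^2(1+\omega^2)^{-\alpha}d\omega.$$
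Only the upper bound on $|\omega|\le1$ needs an argument. Test $\chi$ against $e^{-i\omega t}$ times a fixed smooth cutoff equal to one on $[0,T]$. This gives $\sup_{|\omega|\le1}|\hat\chi(\omega)|\le C\|\chi\|_{-\alpha,\mathbb R}$, and $|\omega|^{-2\alpha}$ is integrable at zero.

By Hahn–Banach, the supremum is therefore comparable to the least norm $\|\tilde g\|_{\alpha,\mathbb R}$ of an extension $\tilde g$ of $g$. By the Sobolev extension theorem, this is comparable to $\|g\|_{\alpha,[0,T]}$. ∎

**Proposition 8.** For $b\in\mathcal L_L$, $h\in\mathbb V$, a compact interval $J$ and $\varepsilon>0$,
$$c\,(f_J^*)^{1+\varepsilon}\|h\|_{s,J}^2\le I_b^w(h)\le I_b(h)\le C\|h\|_{s,\mathbb R}^2.$$

*Proof.* The middle inequality holds because $w\le1$. By (5) and Lemma 7,
$$I_b(h)\le CE\|h(X)\|_{\alpha,[0,T]}^2,\qquad I_b^w(h)\ge cE\big[S^{-6}\|h(X)\|_{\alpha,[0,T]}^2\big]. \tag{10}$$
We will use $1+2\alpha=2H$ and $3-1/H=1+2s$.

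*Upper bound.* By (9), $E\int_0^Th(X_t)^2dt\le C\|h\|_{0,\mathbb R}^2$. By (8), the density of $(X_u,X_{u+r})$ at $(x,y)$ is at most $Cu^{-H}r^{-H}e^{-c(x-y)^2/r^{2H}}$. The bound on the seminorm now follows from
$$\int_0^Tu^{-H}du\int_0^\infty r^{-3H}e^{-c(x-y)^2/r^{2H}}dr=C|x-y|^{-1-2s}.$$

*Lower bound, step 1: averaging over shifts.* Put $r_0=\min(1,t_0/2)$ and $D=|J|+2$. Fix $t\in[t_0,T]$ and $r\in(0,r_0]$. Put $u=t-r$ and $V=(X_t-X_u)/r^H$.

Use the two-time decomposition. Since $u\ge t_0/2$, conditionally on $B^\perp$ we have $(X_u,V)=\Psi(\eta)$, where $\Psi$ and $\Psi^{-1}$ are $\kappa'$-Lipschitz for a uniform constant $\kappa'$. Put $a=2\kappa'D$ and $\Theta=S^6e^{a|\eta|}$. Each moment of $\Theta$ is bounded uniformly in $t$ and $r$.

We claim that for every Borel $F\ge0$,
$$E[S^{-6}F(X_u,V)]\ge cE\Big[\Theta^{-1}\iint_{[-D,D]^2}F(X_u+x,V+v)\,dx\,dv\Big]. \tag{11}$$

Condition on $B^\perp$, and let $S(\lambda)$ be the value of $S$ when $\eta=\lambda$. Let $O_\lambda$ be the closed disc with centre $\lambda$ and radius $a$. For $\lambda'\in O_\lambda$,
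$$S(\lambda')\le S(\lambda)+Ca\le CS(\lambda),\qquad\phi(\lambda')\ge e^{-a^2/2}e^{-a|\lambda|}\phi(\lambda).$$
By Fubini's theorem,
$$\begin{aligned}\int\frac{\phi(\lambda')}{S(\lambda')^6}F(\Psi(\lambda'))\,d\lambda'&=\frac1{\pi a^2}\int\!\!\int_{O_\lambda}\frac{\phi(\lambda')}{S(\lambda')^6}F(\Psi(\lambda'))\,d\lambda'\,d\lambda\\&\ge c\int\frac{\phi(\lambda)e^{-a|\lambda|}}{S(\lambda)^6}\int_{O_\lambda}F(\Psi(\lambda'))\,d\lambda'\,d\lambda.\end{aligned}$$
The set $\Psi(O_\lambda)$ contains $\Psi(\lambda)+[-D,D]^2$, and the Jacobian of $\Psi$ is at most $\kappa'^2$. Changing variables and averaging over $B^\perp$ proves (11).

Hölder's inequality also gives
$$E[\Theta^{-1}\mathbf 1_{\{X_t\in J\}}]\ge\frac{P(X_t\in J)^{1+\varepsilon}}{(E\Theta^{1/\varepsilon})^\varepsilon}\ge cP(X_t\in J)^{1+\varepsilon}. \tag{12}$$

*Step 2: the $L^2$ norm.* Take $F(x,v)=h(x+r^Hv)^2$. The double integral in (11) is $\iint h(X_t+x+r^Hv)^2dx\,dv$. If $X_t\in J$, restricting to $|v|\le1$ shows that it is at least $2\|h\|_{0,J}^2$. By (11) and (12),
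$$E[S^{-6}h(X_t)^2]\ge cP(X_t\in J)^{1+\varepsilon}\|h\|_{0,J}^2. \tag{13}$$

*Step 3: increments.* Take $F(x,v)=(h(x+r^Hv)-h(x))^2$. For any function $\psi$ and any constant $z$,
$$\int_{-D}^D(\psi(v)-z)^2dv\ge\frac1{4D}\iint_{[-D,D]^2}(\psi(v)-\psi(v'))^2dv\,dv'.$$
So the double integral in (11) is at least
$$\frac1{4D}\iiint_{[-D,D]^3}\big(h(X_t+x+r^Hv)-h(X_t+x+r^Hv')\big)^2dv\,dv'\,dx.$$
Substitute $y=X_t+x+r^Hv$ and $y'=X_t+x+r^Hv'$, so that $dv\,dv'=r^{-2H}dy\,dy'$.

Suppose that $X_t,y,y'\in J$ and $|y-y'|\le r^H$. Every $x$ with $|X_t+x-y|\le r^H$ then satisfies $|x|\le|J|+1$, $|v|\le1$ and $|v'|\le2$. These values of $x$ lie in the domain of integration and form an interval of length $2r^H$. By (11) and (12),
$$E\big[S^{-6}(h(X_t)-h(X_{t-r}))^2\big]\ge cP(X_t\in J)^{1+\varepsilon}\,r^{-H}\iint_{J^2}\mathbf 1_{\{|y-y'|\le r^H\}}(h(y)-h(y'))^2dy\,dy'. \tag{14}$$

*Step 4: integration.* Multiply (14) by $r^{-2H}$ and integrate over $r\in(0,r_0]$. For $|y-y'|\le(r_0/2)^H$,
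$$\int_{|y-y'|^{1/H}}^{r_0}r^{-3H}dr\ge c|y-y'|^{-1-2s}.$$
The remaining pairs $(y,y')$ contribute at most $C\|h\|_{0,J}^2$ to $\|h\|_{s,J}^2$, and (13) controls this term.

Integrate over $t\in[t_0,T]$. Then (10), Jensen's inequality and Lemma 6 give
$$I_b^w(h)\ge c\,\pi_J^{1+\varepsilon}\|h\|_{s,J}^2\ge c\,(f_J^*)^{(1+\varepsilon)^2}\|h\|_{s,J}^2.$$
Since $\varepsilon>0$ is arbitrary, this proves the lower bound. ∎

## 5. Proof of Theorem 2

Averaging of stochastic gradient iterates goes back to Ruppert and Polyak; see [19]. The proof below follows the bias–variance method of Bach and Moulines [1], Dieuleveut and Bach [8], and Jain et al. [10]. For related results on inference in nonparametric regression, see [14]. We need a bound for each linear functional, allowing $A_i$ and $\xi_i$ to be dependent.

**Lemma 9.** On a separable Hilbert space, let $(A_i,\xi_i)_{i\ge1}$ be i.i.d. pairs, where $A_i$ is a self-adjoint operator with $0\le A_i\le1$ and $\xi_i$ is a centred square-integrable vector. Put $\Sigma=EA_1$, and assume that $E\langle\xi_1,h\rangle^2\le\langle h,\Sigma h\rangle$ for all $h$. Let $e_0$ be deterministic and
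$$e_i=(1-A_i)e_{i-1}+\xi_i.$$
If $\ell$ is linear and $\ell(h)^2\le\tau\langle h,\Sigma h\rangle$ for all $h$, then
$$E\,\ell\Big(\frac1n\sum_{i=1}^ne_i\Big)^2\le\frac{\tau\,(4+2\|e_0\|^2)}n.$$

*Proof.* Write $e_i=d_i+z_i$, where
$$d_0=e_0,\quad d_i=(1-A_i)d_{i-1},\qquad z_0=0,\quad z_i=(1-A_i)z_{i-1}+\xi_i.$$

Since $(1-A_i)^2\le1-A_i$, independence gives $E\|d_{i+1}\|^2\le E\|d_i\|^2-E\langle d_i,\Sigma d_i\rangle$. Summing over $i$ and using convexity,
$$E\,\ell\Big(\frac1n\sum_{i=1}^nd_i\Big)^2\le\frac\tau n\sum_{i=1}^nE\langle d_i,\Sigma d_i\rangle\le\frac{\tau\|e_0\|^2}n. \tag{15}$$

Next, $Ez_i=0$ for all $i$. We show by induction that $E\langle z_i,h\rangle^2\le\|h\|^2$ for all $h$. Condition on $(A_i,\xi_i)$. The vector $z_{i-1}$ is centred and independent of this pair, so the cross term vanishes and
$$E\langle z_i,h\rangle^2\le E\|(1-A_i)h\|^2+\langle h,\Sigma h\rangle\le\|h\|^2.$$

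The vectors $\zeta_i=\xi_i-(A_i-\Sigma)z_{i-1}$ are martingale differences. The same conditioning gives
$$E\langle\zeta_i,h\rangle^2\le\langle h,\Sigma h\rangle+E\|(A_i-\Sigma)h\|^2\le2\langle h,\Sigma h\rangle, \tag{16}$$
because $E\|(A_i-\Sigma)h\|^2\le E\|A_ih\|^2\le\langle h,\Sigma h\rangle$.

Since $z_i=(1-\Sigma)z_{i-1}+\zeta_i$, we have
$$\sum_{i=1}^nz_i=\sum_{j=1}^nU_{n-j}\zeta_j,\qquad U_k=\sum_{l=0}^k(1-\Sigma)^l.$$
The functional $\ell$ is continuous, say $\ell=\langle v,\cdot\rangle$. Put $h_k=U_kv$. The operator $U_k$ is nonnegative, commutes with $\Sigma$, and satisfies $\Sigma U_k=1-(1-\Sigma)^{k+1}\le1$. Therefore
$$\langle h_k,\Sigma h_k\rangle\le\langle v,U_kv\rangle=\ell(h_k)\le\sqrt{\tau\langle h_k,\Sigma h_k\rangle},$$
so $\langle h_k,\Sigma h_k\rangle\le\tau$. Orthogonality of martingale differences and (16) yield
$$E\,\ell\Big(\frac1n\sum_{i=1}^nz_i\Big)^2=\frac1{n^2}\sum_{j=1}^nE\langle\zeta_j,h_{n-j}\rangle^2\le\frac{2\tau}n.$$
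Combine this with (15). ∎

*Proof of Theorem 2.* By (5) and (6), $e_i=\theta_i-b$ satisfies the recursion of Lemma 9 with $e_0=-b$ and
$$A_ih=\int_0^Tw_t^i\langle q_t^i,h\rangle\,q_t^i\,dt,\qquad\xi_i=\int_0^Tw_t^iq_t^i\,dW_t^i.$$
The choice of $w$ gives
$$\int_0^Tw_t\|q_t\|^2dt=\int_0^T\frac{d\Lambda_t}{(1+\Lambda_t)^2}\le1.$$
Hence $0\le A_i\le1$, $E\|\xi_i\|^2\le1$ and $E\xi_i=0$. By Itô's isometry and $w^2\le w$,
$$E\langle\xi_i,h\rangle^2\le I_b^w(h)=\langle h,\Sigma h\rangle.$$
By Proposition 8, Lemma 9 applies with $\tau=C(f_J^*)^{-1-\varepsilon}$. Finally, $\|e_0\|^2\le(1+\pi)L^2$. ∎

## 6. Upper bounds

### Theorem 1(a)

We use Jackson's inequality [4] (see also [5]). For every real $a\ge0$ and integer $m\ge1$, the $L^2(J)$ distance from $h$ to the polynomials of degree less than $m$ is at most $Cm^{-a}\|h\|_{a,J}$. Here $C$ depends only on $a$ and $|J|$. Thus
$$\|\Pi_jh\|_{0,J}\le C2^{-ja}\|h\|_{a,J}. \tag{17}$$

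Put $v_J=N^{-1}(f_J^*)^{-1-\varepsilon}$. If $\varphi$ is a unit vector in the range of $\Pi_j$, then (17) gives $|(h,\varphi)_J|\le C2^{-js}\|h\|_{s,J}$. By Theorem 2,
$$E(\bar\theta^{(i)}-b,\varphi)_J^2\le Cv_J2^{-2js}\qquad(i=1,2). \tag{18}$$
The range of $\Pi_j$ has dimension at most $2^j$. Summing (18) over an orthonormal basis gives $E\|\Pi_j(\bar\theta^{(1)}-b)\|_{0,J}^2\le Cv_J2^{j\nu}$.

By Pythagoras' theorem,
$$\|\Pi_j(\hat b_J-b)\|_{0,J}^2=\operatorname{dist}(\Pi_jb,\mathbb Ru_j)^2+(\bar\theta^{(2)}-b,u_j)_J^2.$$
The space $\mathbb Ru_j$ contains both $0$ and $\Pi_j\bar\theta^{(1)}$. So the first term is at most the smaller of $\|\Pi_jb\|_{0,J}^2$ and $\|\Pi_j(\bar\theta^{(1)}-b)\|_{0,J}^2$. For the second term, apply (18) conditionally on $\bar\theta^{(1)}$.

Since $s>0$, the series $\sum_j2^{-2js}$ converges. We obtain the following oracle inequality, valid for every $b\in\mathcal L_L$:
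$$E\|\hat b_J-b\|_{0,J}^2\le\sum_{j\ge0}\min\big(\|\Pi_jb\|_{0,J}^2,\ Cv_J2^{j\nu}\big)+Cv_J. \tag{19}$$

Apply (17) with $a=\beta$, and split the sum where $2^{j(2\beta+\nu)}=\|b\|_{\beta,J}^2/v_J$. Both parts are geometric series, so
$$E\|\hat b_J-b\|_{0,J}^2\le C\|b\|_{\beta,J}^{2(1-\rho)}v_J^\rho+Cv_J. \tag{20}$$
The constant depends on $J$ only through $|J|$. For fixed $J$, (9) gives $v_J\le C/N$, which proves the upper bound in (a).

### Theorem 1(b)

Clipping and (9) bound the risk by $C\log^2N$, so we may assume that $\log N\ge L$. Clipping then does not increase the pointwise error.

Choose $\rho'\in(\rho,1)$ and $\varepsilon>0$ with $(1+\varepsilon)\rho'<1$. Write $f_k=f_{[k,k+1]}^*$, $v_k=N^{-1}f_k^{-1-\varepsilon}$ and $R_k=Re^{R|k|}$. Use (20), the clipping bound, and the inequality $\min(y,z)\le y^{\rho'}z^{1-\rho'}$:
$$\begin{aligned}E\int_k^{k+1}(\hat b-b)^2&\le CR_k^{2(1-\rho)}v_k^\rho+C\min\big(v_k,\ (2+|k|)^2\log^2N\big)\\&\le CR_k^{2(1-\rho)}v_k^\rho+Cv_k^{\rho'}(2+|k|)^2\log^2N.\end{aligned}$$
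Multiply by $f_k$ and sum over $k$:
$$E\int(\hat b-b)^2f\le CN^{-\rho}\sum_kR_k^{2(1-\rho)}f_k^{1-(1+\varepsilon)\rho}+CN^{-\rho'}\log^2N\sum_k(2+|k|)^2f_k^{1-(1+\varepsilon)\rho'}.$$
Both exponents of $f_k$ are positive, and $f_k\le Ce^{-ck^2}$ by (9). Both sums are therefore uniformly bounded. Since $\rho'>\rho$, the risk is at most $CN^{-\rho}$.

### Theorem 3

Choose a polynomial $\psi$ with $\int_0^1v^j\psi(v)\,dv=k!\,\mathbf 1_{\{j=k\}}$ for all integers $0\le j<\beta$. Let $|\delta|=\frac12|J|\,n^{-1/(2\beta+\nu)}$, with the sign chosen so that $x+\delta\in J$. Put
$$\ell(h)=\delta^{-k}\int_0^1h(x+\delta v)\psi(v)\,dv.$$
Taylor's formula gives $|\ell(b)-b^{(k)}(x)|\le C|\delta|^{\beta-k}$ for $b\in\mathcal C$. Hölder's inequality and the Sobolev embedding into $L^{2/(1-2s)}(J)=L^{2/\nu}(J)$ give
$$|\ell(h)|\le C|\delta|^{-k-\nu/2}\|h\|_{L^{2/\nu}(J)}\le C|\delta|^{-k-\nu/2}\|h\|_{s,J}.$$
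By Theorem 2, uniformly in $x\in J$,
$$E\big(\ell(\bar\theta_n)-b^{(k)}(x)\big)^2\le C|\delta|^{2(\beta-k)}+\frac C{n|\delta|^{2k+\nu}}\le Cn^{-2(\beta-k)/(2\beta+\nu)}. \tag{21}$$
Taking $n=N$ proves the pointwise bound.

For the supremum norm we use the usual median device, and we may assume that $N$ is large. Let $p$ be the least odd integer above $24\log N$, and form $p$ disjoint groups of $n=\lfloor N/p\rfloor$ paths. At each of $N$ equally spaced points of $J$, take the median of the $p$ estimates from (21) with $k=0$, and clip it to $[-R,R]$. Extend the result to $J$ using the nearest grid point.

By Markov's inequality, each group has squared error at most $Cn^{-\rho}$ with probability at least $3/4$. By Hoeffding's inequality, the median exceeds this bound with probability at most $e^{-p/8}\le N^{-3}$. A union bound over the grid and the Lipschitz property of $b$ give a risk of at most $Cn^{-\rho}+CN^{-2}\le C(\log N/N)^\rho$.

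## 7. Lower bounds

Lemma 4 and Proposition 8 give, for $b\in\mathcal L_L$ and Lipschitz $h$,
$$\mathrm{KL}(P_b^{\otimes N},P_{b+h}^{\otimes N})\le CN\|h\|_{s,\mathbb R}^2. \tag{22}$$

Divide $J$ into $m\ge2$ intervals of length $\delta\le1$, with left endpoints $x_1,\dots,x_m$. Fix a nonzero $\psi\in C_c^\infty(0,1)$ and a small constant $a>0$. Put
$$h_j(x)=a\delta^\beta\psi\Big(\frac{x-x_j}\delta\Big),\qquad b_\omega=\sum_{j=1}^m\omega_jh_j\quad(\omega\in\{0,1\}^m).$$
The supports are disjoint, so $\|b_\omega^{(l)}\|_\infty\le C_la\delta^{\beta-l}$ for every integer $l\ge0$. By interpolation, the Sobolev and Hölder norms of order $\beta$ of $b_\omega$ are at most $Ca$. Since $\beta\ge1$, so is its Lipschitz constant. For small $a$, every $b_\omega$ thus belongs to $\mathcal B$ and to $\mathcal C$. If $J=[0,1]$, it also belongs to $\mathcal B'$.

Scaling gives $\|h_j\|_{s,\mathbb R}^2\le Ca^2\delta^{2\beta+1-2s}$. By (22), whenever $\omega$ and $\omega'$ differ in exactly one coordinate,
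$$\mathrm{KL}(P_{b_\omega}^{\otimes N},P_{b_{\omega'}}^{\otimes N})\le Ca^2N\delta^{2\beta+\nu}. \tag{23}$$

**Theorem 1.** Take $\delta\asymp N^{-1/(2\beta+\nu)}$, and take $a$ small enough that (23) is at most $1$. By Assouad's lemma [20, Theorem 2.12], every estimator of $\omega$ then has maximal expected Hamming error at least $cm$.

Given $\tilde b$, estimate $\omega_j$ by choosing the closer of $0$ and $h_j$ in $L^2$ on the $j$th subinterval. Each wrong choice costs at least $\|h_j\|_{0,J}^2/4$ in squared error. Hence
$$\max_\omega E\|\tilde b-b_\omega\|_{0,J}^2\ge cm\|h_1\|_{0,J}^2\ge c\delta^{2\beta}\ge cN^{-\rho}.$$
This proves (a). For (b), take $J=[0,1]$, where $f\ge c$ uniformly by (9).

**Theorem 3, supremum norm.** Use the hypotheses $0,h_1,\dots,h_m$ with $\delta\asymp(\log N/N)^{1/(2\beta+\nu)}$. Their mutual distances are at least $c\delta^\beta$. For small $a$, (23) gives
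$$\mathrm{KL}(P_{h_j}^{\otimes N},P_0^{\otimes N})\le Ca^2\log N\le\tfrac1{10}\log m.$$
By [20, Theorem 2.5], every test among these hypotheses has maximal error probability bounded away from zero. The squared risk is therefore at least $c\delta^{2\beta}\asymp(\log N/N)^\rho$.

**Theorem 3, point values and derivatives.** Take $\psi\in C_c^\infty(\mathbb R)$ with $\psi^{(k)}(0)\ne0$. Compare the drifts $0$ and $a\delta^\beta\psi((\cdot-x)/\delta)$, where $\delta=N^{-1/(2\beta+\nu)}$. For small $a$, both belong to $\mathcal C$, and their divergence is at most $1$ by (22). Their $k$th derivatives at $x$ differ by $c\delta^{\beta-k}$. Le Cam's two-point bound [20, Theorem 2.2] gives a squared risk of at least $c\delta^{2(\beta-k)}$.

This completes the proofs of Theorems 1 and 3. ∎

## References

1. F. Bach, E. Moulines. Non-strongly-convex smooth stochastic approximation with convergence rate O(1/n). *NIPS*, 2013.
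2. M. Besalú, A. Kohatsu-Higa, S. Tindel. Gaussian-type lower bounds for the density of solutions of SDEs driven by fractional Brownian motions. *Ann. Probab.* 44 (2016).
3. B. Bongioanni, J. L. Torrea. Sobolev spaces associated to the harmonic oscillator. *Proc. Indian Acad. Sci. Math. Sci.* 116 (2006).
4. C. Canuto, A. Quarteroni. Approximation results for orthogonal polynomials in Sobolev spaces. *Math. Comp.* 38 (1982).
5. C. Canuto, M. Y. Hussaini, A. Quarteroni, T. A. Zang. *Spectral Methods: Fundamentals in Single Domains*. Springer, 2006.
6. F. Comte, V. Genon-Catalot. Nonparametric drift estimation for i.i.d. paths of stochastic differential equations. *Ann. Statist.* 48 (2020), 3336–3365.
7. F. Comte, N. Marie. Nonparametric estimation for i.i.d. paths of fractional SDE. *Stat. Inference Stoch. Process.* 24 (2021); arXiv:2004.03417.
8. A. Dieuleveut, F. Bach. Nonparametric stochastic approximation with large step-sizes. *Ann. Statist.* 44 (2016); arXiv:1408.0361.
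9. S. Efromovich, M. Pinsker. A learning algorithm for nonparametric filtering. *Autom. Remote Control* 45 (1984).
10. P. Jain, S. Kakade, R. Kidambi, P. Netrapalli, V. K. Pillutla, A. Sidford. A Markov chain theory approach to characterizing the minimax optimality of stochastic gradient descent (for least squares). *FSTTCS*, 2017.
11. I. Karatzas, S. Shreve. *Brownian Motion and Stochastic Calculus*, 2nd ed. Springer, 1991.
12. M. Kleptsyna, A. Le Breton. Statistical analysis of the fractional Ornstein–Uhlenbeck type process. *Stat. Inference Stoch. Process.* 5 (2002).
13. X.-M. Li, F. Panloup, J. Sieber. On the (non)stationary density of fractional-driven stochastic differential equations. *Ann. Probab.* 51 (2023).
14. M. Liu, Z. Shang, Y. Yang. Scalable statistical inference in non-parametric least squares. arXiv:2310.00881.
15. N. Marie. On a calculable Skorokhod's integral based projection estimator of the drift function in fractional SDE. arXiv:2307.04949.
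16. I. Norros, E. Valkeila, J. Virtamo. An elementary approach to a Girsanov formula and other analytical results on fractional Brownian motions. *Bernoulli* 5 (1999).
17. D. Nualart. *The Malliavin Calculus and Related Topics*, 2nd ed. Springer, 2006.
18. D. Nualart, Y. Ouknine. Regularization of differential equations by fractional noise. *Stochastic Process. Appl.* 102 (2002).
19. B. Polyak, A. Juditsky. Acceleration of stochastic approximation by averaging. *SIAM J. Control Optim.* 30 (1992).
20. A. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
21. C. Tudor, F. Viens. Statistical aspects of the fractional stochastic calculus. *Ann. Statist.* 35 (2007).
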